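\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Gloc}{(G$_{\mathrm{loc}}$)}
\newcommand{\Lb}{(L$_{\mathrm b}$)}

\begin{document}
\title{Maximum Principle on unbounded domains for sub-elliptic operators with no geometry at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Biagi and Lanconelli gave sufficient conditions for an unbounded open set to be a Maximum Principle set for a sub-elliptic operator $\LL$, assuming that the reciprocal of the fundamental solution $\Gamma$ is a quasi-distance and that its balls are doubling and reverse doubling. We remove these assumptions. If bounded $\LL$-harmonic functions are constant, every bounded above $\LL$-subharmonic function tends to its supremum at infinity outside a polar set and a sequence of $\Gamma$-balls, the $k$-th of which has relative radius at most $(\log\log k)^{1+o(1)}/k$. The exponent $1$ is optimal, even for elliptic operators in $\R^3$, and Wiener's test fails in this generality. We also show that the $\Gamma$-cone criterion is equivalent to the one-sided Liouville property.
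\end{abstract}

\section{Introduction and main results}

To start a moving plane or sliding argument on an unbounded open set, one needs to know that a bounded above subsolution is controlled by its boundary values. Biagi and Lanconelli \cite{BL} studied this question for the operators
$$\LL=\frac1{V(x)}\dv\big(V(x)A(x)\nabla\big)\qquad\text{in }\RN,$$
extending results of Deny for the Laplacian (see \cite{HK}) and of \cite{BoL} for sub-Laplacians. We work in their setting, and the following hypotheses are always in force.
\begin{itemize}
\item[(H1)] $V$ and $A$ are smooth, and $V>0$.
\item[(H2)] $A(x)$ is symmetric, positive semi-definite and has positive trace.
\item[(H3)] $\LL$ and $\LL-\e$ are $C^\infty$-hypoelliptic in every open set, for some $\e>0$.
\item[(FS)] There is a symmetric kernel $\Gamma>0$, smooth off the diagonal, such that $\Gamma(x,\cdot)$ is locally integrable, tends to $\infty$ at $x$ and to $0$ at infinity, and $\int\Gamma(x,y)\LL\varphi(y)V(y)\dd y=-\varphi(x)$ for all $\varphi\in C_0^\infty(\RN)$.
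\end{itemize}
The words harmonic, subharmonic and superharmonic refer to $\LL$. We set $\Gamma(x,x)=\infty$ and $\gamma=1/\Gamma$. A \emph{potential} is a function $\Gamma\mu=\int\Gamma(\cdot,y)\dd\mu(y)\not\equiv\infty$ with $\mu\ge0$. A set is \emph{polar} if some non-negative superharmonic function is infinite on it.

An open set $\Omega$ is a \emph{maximum principle set} (MP set) if every bounded above subharmonic $u$ in $\Omega$, with $\limsup_{x\to\xi}u(x)\le0$ for all $\xi\in\partial\Omega$, is non-positive. By \cite[Theorem 1.3 and Corollary 2.3]{BL}, this happens exactly when $F=\RN\setminus\Omega$ is \emph{large at infinity}, that is,
\begin{equation}\label{large}
\sup_Fu=\sup_{\RN}u\quad\text{for every bounded above subharmonic $u$ on $\RN$.}
\end{equation}

The criteria for \eqref{large} involve the $\Gamma$-balls $\Omega(x,r)=\{y:\gamma(x,y)<r\}$. For $x\neq0$ we call $\rho=r\,\Gamma(0,x)$ the \emph{relative radius} of $\Omega(x,r)$. A set is \emph{$p_\LL$-unbounded} if it has no cover by $\Gamma$-balls whose relative radii satisfy $\sum\rho_k^p<\infty$. It is a \emph{$\Gamma$-cone} if it contains a sequence of $\Gamma$-balls whose centres tend to infinity and whose relative radii are bounded away from $0$. Consider the following conditions.
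\begin{itemize}
\item[(G)] $\gamma(x,y)\le\mathbf c\,(\gamma(x,z)+\gamma(z,y))$ on $\RN$, for some $\mathbf c\ge1$.
\item[(D)] $\alpha'|\Omega(x,r)|\le|\Omega(x,2r)|\le\alpha''|\Omega(x,r)|$ for all $x,r$, with $2<\alpha'<\alpha''$.
\item[(L)] Non-negative harmonic functions on $\RN$ are constant.
\end{itemize}
Under (G), (D) and (L), the main theorem of \cite{BL} (Theorem 1.8 there) says that $\Omega$ is an MP set if $F$ is $p_\LL$-unbounded for some $p>1$, or if $F$ contains a $\Gamma$-cone. Condition (G) is used for both criteria, and (D) for the second.

More is known when the geometry is controlled. Hansen \cite{Ha} proved, for Hunt processes whose Green function is comparable to a doubling function of a metric (this is (G), after metrization), that (L) is automatic and that \eqref{large} is equivalent to Wiener's test. In our notation the test reads
\begin{equation}\label{wiener}
\sum_{j\ge0}2^{-j}\operatorname{cap}\big(F\cap\{2^{-j-1}<\Gamma(0,\cdot)\le2^{-j}\}\big)=\infty,
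\end{equation}
where, for a Borel set $E$, $\operatorname{cap}E$ is the supremum of $\mu(E)$ over the measures $\mu$ carried by $E$ with $\Gamma\mu\le1$. Hao \cite{Hao} recently obtained a nonlinear Wiener test on graphs, under volume doubling and a Poincar\'e inequality. For arbitrary Markov chains, Benjamini, Pemantle and Peres \cite{BPP} estimate hitting probabilities by a capacity built on the Martin kernel, but this gives no cover by balls. The covering theorems known to us \cite{HK,EJ,Ei,BoL,BL} all rest on a triangle inequality.

Our purpose is to do without one. We shall use two weaker conditions.
\begin{itemize}
\item[\Lb] Bounded harmonic functions on $\RN$ are constant.
\item[\Gloc] The inequality in (G) holds on each compact set, with a constant depending on the set.
\end{itemize}
Condition \Gloc\ puts no restriction on the coefficients at infinity. For $N\ge3$ it holds for every elliptic operator, and also for H\"ormander sums of squares by the local estimates of \cite{NSW,SC}.

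\begin{definition}
Let $\psi\ge1$ be non-decreasing. A set is \emph{$\psi$-small} if it is covered by a finite or infinite sequence of $\Gamma$-balls with relative radii $\rho_k=O(\psi(k)/k)$.
\end{definition}

The relevant function is
$$\Lambda(s)=\ell(s)\,\big(\log\ell(s)\big)^2,\qquad\ell(s)=\log\log\big(s+e^{e^e}\big),$$
so that $\Lambda(k)=(\log\log k)^{1+o(1)}$. A set which is $p_\LL$-unbounded for some $p>1$ is not $\Lambda$-small. Here is our main result.

\begin{theorem}\label{main}
Assume \emph{\Lb}. Let $\Omega\subseteq\RN$ be open and let $F=\RN\setminus\Omega$. Then $\Omega$ is an MP set in each of the following cases:
\begin{itemize}
\item[\emph{(i)}] there is no polar set $Z$ such that $F\setminus Z$ is $\Lambda$-small;
\item[\emph{(ii)}] \emph{\Gloc} holds and $F$ is not $\Lambda$-small (for instance, $F$ is $p_\LL$-unbounded for some $p>1$);
\item[\emph{(iii)}] \emph{(G)} holds and $F$ is not $1$-small.
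\end{itemize}
\end{theorem}

It is a consequence of the following form of Deny's theorem, which improves \cite[Theorem 1.6]{BL}.

\begin{theorem}\label{deny}
Assume \emph{\Lb}, and let $u$ be subharmonic and bounded above on $\RN$. There are a $\Lambda$-small set $E$ and a polar set $Z$ such that
$$u(x)\to\sup_{\RN}u\qquad\text{as }x\to\infty,\ x\notin E\cup Z.$$
Under \emph{\Gloc} one can take $Z=\varnothing$. Under \emph{(G)} one can also take $E$ $1$-small.
\end{theorem}

\begin{proof}[Proof (of Theorem \ref{main})]
If $\Omega$ is not an MP set, \eqref{large} fails for some $u$. With $E,Z$ as in Theorem \ref{deny}, the set $F\setminus(E\cup Z)$ is bounded, so it lies in one $\Gamma$-ball. Adding this ball to the cover of $E$, we contradict the hypothesis in each case.
\end{proof}

The heart of the matter is a Cartan-type estimate. Its first part uses nothing beyond the standing hypotheses, and its constant does not depend on $\LL$ or $N$.

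\begin{theorem}\label{cartan}
Let $w$ be a potential with $a=w(0)<\infty$. Outside a polar set $Z$, the set $\{w>1\}$ is covered by $\Gamma$-balls with relative radii
$$\rho_k\le C\,a\,\Lambda(k)/k,$$
where $C$ is an absolute constant. Under \emph{\Gloc} one can take $Z=\varnothing$. If \emph{(G)} holds and $a\le1/(8\mathbf c)$, one can take $Z=\varnothing$ and $\rho_k\le16\mathbf c^2a/k$.
\end{theorem}

The last assertion is a variant of Cartan's classical greedy argument. For the first one, we choose the centres at random and control the uncovered set along the paths of the diffusion. Doob's upcrossing inequality takes the place of the triangle inequality.

One would like to have $\rho_k=O(1/k)$, or Wiener's test, without (G). Both statements are false, and the iterated logarithm is really there.

\begin{theorem}\label{sharp}
Let $\psi\ge1$ be non-decreasing, with $\psi(k)=o(\log\log k)$. There are a smooth $V\ge1$ on $\R^3$ and a closed set $F$ such that $\LL=V^{-1}\dv(V\nabla)$ satisfies \emph{(FS)}, \emph{(L)} and \emph{\Gloc}, and
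\begin{itemize}
\item[\emph{(a)}] $\R^3\setminus F$ is not an MP set;
\item[\emph{(b)}] there is no polar set $Z$ such that $F\setminus Z$ is $\psi$-small;
\item[\emph{(c)}] $F$ satisfies Wiener's condition \eqref{wiener}.
\end{itemize}
\end{theorem}

Thus no function $o(\log\log k)$ can replace $\Lambda$ in Theorem \ref{main}(i),(ii), hence neither in the general parts of Theorems \ref{deny} and \ref{cartan}. Finally, we find the exact hypothesis for the cone criterion.

\begin{theorem}\label{cone}
Condition \emph{(L)} holds if and only if every open set whose complement contains a $\Gamma$-cone is an MP set.
\end{theorem}

Two points remain open. We do not determine the best function between $\log\log k$ and $\log\log k\,(\log\log\log k)^2$, and we do not know whether the polar set can be removed without \Gloc.

\medskip
The paper is organized as follows.
\begin{itemize}
\item Section \ref{s2} contains the random covering argument.
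\item In Section \ref{s3} we prove Theorems \ref{cartan} and \ref{deny}.
\item In Section \ref{s4} we prove Theorem \ref{cone}.
\item In Section \ref{s5} we construct the operator of Theorem \ref{sharp}.
\item The Appendix lists the known facts (P1)--(P4) that we use.
\end{itemize}

\section{Level sets of potentials and random $\Gamma$-balls}\label{s2}

As in \cite{BPP}, we work with the Martin kernel
$$K(x,y)=\Gamma(x,y)/\Gamma(0,y),\qquad y\ne0.$$
The $\Gamma$-ball with centre $y$ and relative radius $\rho$ is $\{K(\cdot,y)>1/\rho\}$. If $w=\Gamma\mu$ and $a=w(0)<\infty$, then
\begin{equation}\label{martin}
w=\int K(\cdot,y)\dd\lambda(y),
\end{equation}
where $\lambda=\Gamma(0,\cdot)\mu$ is a measure of mass $a$ on $\RN\setminus\{0\}$.

Piercing a family of sets by a random sample is a standard device (see, e.g., \cite{HW}), whose cost depends on the complexity of the family. Here we only need the complexity seen along one path, and a supermartingale inequality bounds it.

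\begin{proposition}\label{step}
Let $w$ be a potential with $0<a=w(0)<\infty$. There are a potential $w'$ with $w'(0)\le a/4$ and a family of $\Gamma$-balls covering $\{w>1\}\setminus\{w'>1\}$ such that, for every $t>0$, at most $C(a/t)\Lambda(a/t)$ of the balls have relative radius larger than $t$. The constant $C$ is absolute.
\end{proposition}

\begin{proof}
Let $\pi=\lambda/a$ and $f_y=aK(\cdot,y)$. Then $w=\int f_y\dd\pi(y)$, and each $f_y$ is superharmonic and continuous with values in $(0,\infty]$, with $f_y(0)=a$. For $j\ge0$ put
$$m_j(x)=2^j\,\pi\{y:f_y(x)>2^{j-1}\}.$$
These functions are lower semicontinuous. Since $f\le\frac12+\sum_{j\ge0}2^{j-1}\mathbf 1_{\{f>2^{j-1}\}}$ for every $f\in[0,\infty]$, we have $\sum_jm_j>1$ on $\{w>1\}$. For $l\ge0$ let
$$J_l=\{j:2^{2^l}\le j+2<2^{2^{l+1}}\},\qquad\beta_l=\frac1{(l+1)(l+2)},\qquad d_l=16\cdot2^l.$$
The sets $J_l$ partition the non-negative integers, and $\sum\beta_l=1$. Hence $\{w>1\}$ is covered by the open sets $E_l=\{\sum_{j\in J_l}m_j>\beta_l\}$.

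For $j\in J_l$ let $n_j=2^jd_l/\beta_l$. Choose points $y_{j,i}$, $1\le i\le n_j$, all independent and with law $\pi$, and consider the random open sets
$$O_l=E_l\setminus\bigcup_{j\in J_l}\bigcup_{i\le n_j}\{f_{y_{j,i}}\ge2^{j-2}\},\qquad O=\bigcup_lO_l.$$
Let $X$ be the process in (P3), started at $0$ and independent of the sample. We shall show that $X$ is unlikely to meet $O$.

\medskip
\textsc{Upcrossings.} Fix a pair $(j,y)$. The process $M_t=f_y(X_t)$ is a non-negative right-continuous supermartingale with $M_0=a$. Put $\tau_0=0$ and
$$\sigma_i=\inf\{t\ge\tau_{i-1}:M_t>2^{j-1}\},\qquad\tau_i=\inf\{t\ge\sigma_i:M_t<2^{j-2}\}.$$
By right-continuity these times are jointly measurable in $y$ and the path. We call $[\sigma_i,\tau_i)$, for $\sigma_i<\infty$, the \emph{intervals of $(j,y)$}, and denote their number by $\nu(j,y)$. The maximal inequality gives $\mathbb P(\sigma_1<\infty)\le a2^{1-j}$. Applied after time $\tau_i$, it gives $\mathbb P(\sigma_{i+1}<\infty)\le\frac12\mathbb P(\sigma_i<\infty)$. Therefore
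\begin{equation}\label{up}
\mathbb E\,\nu(j,y)\le4a\,2^{-j}.
\end{equation}
On the intervals we have $M_t\ge2^{j-2}$. When $\nu(j,y)<\infty$, they contain every $t$ with $M_t>2^{j-1}$.

Fix $l$, and give the pairs $(j,y)$ with $j\in J_l$ the measure $\mathfrak m=\sum_{j\in J_l}n_j\,\delta_j\otimes\pi$. Let $Q_l=\int\nu\dd\mathfrak m$. By \eqref{up},
\begin{equation}\label{EQ}
\mathbb E\,Q_l\le4a\,|J_l|\,d_l/\beta_l.
\end{equation}

\textsc{Claim.} \emph{For a fixed path with $Q_l<\infty$, the probability over the sample that the path meets $O_l$ is at most $5(Q_l/d_l)e^{-d_l/2}$.}

\smallskip
We may assume that the path meets $E_l$. If $X_t\in E_l$, the pairs having an interval which contains $t$ have $\mathfrak m$-measure at least
\begin{equation}\label{depth}
\sum_{j\in J_l}n_j2^{-j}m_j(X_t)>d_l.
\end{equation}
In particular $Q_l>d_l$. For a Borel set $B\subseteq[0,\infty)$, let $\mathfrak e(B)$ be the $\mathfrak m$-integral of the number of endpoints of intervals lying in $B$. This measure has mass at most $2Q_l$. Put $t_0=0$ and
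$$t_h=\sup\{t:\mathfrak e((t_{h-1},t))\le d_l/2\}.$$
Then $\mathfrak e((t_{h-1},t_h))\le d_l/2$, and $\mathfrak e((t_{h-1},t_h])\ge d_l/2$ if $t_h<\infty$. So $[0,\infty)$ splits into at most $4Q_l/d_l+1\le5Q_l/d_l$ blocks $[t_{h-1},t_h)$.

Take a block containing a time $t$ with $X_t\in E_l$. An interval which contains $t$ and has no endpoint in $(t_{h-1},t_h)$ contains the whole block. By \eqref{depth}, the set $\mathcal H$ of the pairs having an interval which contains the block satisfies $\mathfrak m(\mathcal H)\ge d_l/2$. If some $(j,y_{j,i})$ belongs to $\mathcal H$, the path avoids $O_l$ during the block. The probability that none does is
$$\prod_{j\in J_l}\big(1-\pi\{y:(j,y)\in\mathcal H\}\big)^{n_j}\le e^{-\mathfrak m(\mathcal H)}\le e^{-d_l/2}.$$
Summing over the blocks proves the claim.

\medskip
\textsc{Conclusion.} As $O$ is open, it is enough to look at rational times, so the event that $X$ meets $O$ is jointly measurable in the path and the sample. By the claim, \eqref{EQ} and $|J_l|\le4^{2^l}$, its probability is at most
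$$20a\sum_{l\ge0}(l+1)(l+2)\big(4e^{-8}\big)^{2^l}<a/8.$$
By Fubini's theorem and (P3), there is a sample for which $R_1^O(0)<a/8$. For this sample let $w'=\min\{2R_1^O,w\}$. It is a potential by (P1), we have $w'(0)\le a/4$, and $w'>1$ on $O\cap\{w>1\}$.

Every point of $\{w>1\}\setminus O$ lies in one of the sets $\{f_{y_{j,i}}>2^{j-3}\}$, which is a $\Gamma$-ball of relative radius $8a2^{-j}$. For $j\in J_l$ we have $2^l\le\log_2(j+2)$, whence $n_j\le C2^j\Lambda(2^j)$. Summing over the $j$ with $2^j<8a/t$ gives the required count.
\end{proof}

\section{Small sets and Deny's theorem}\label{s3}

The next lemma gives the estimate under (G), and it also disposes of polar sets under \Gloc.

\begin{lemma}\label{greedy}
Let the inequality in \emph{(G)} hold on a closed set $Y\ni0$, with constant $\mathbf c$. Let $w$ be as in \eqref{martin}, with $\lambda$ carried by $Y$ and $0<a\le1/(8\mathbf c)$. Then $Y\cap\{w>1\}$ is covered by $\Gamma$-balls with relative radii $16\mathbf c^2a/k$, $k\ge1$.
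\end{lemma}

\begin{proof}
Let $s_k=4a/k\le1/(2\mathbf c)$ and, for $x\in Y\setminus\{0\}$, let
$$S_k(x)=\{y\in Y\setminus\{0\}:K(x,y)>1/s_k\}=\{y\in Y:\gamma(x,y)<s_k\gamma(0,y)\}.$$
Choose $x_k\in Y\setminus\{0\}$ inductively so that $b_k=\lambda\big(S_k(x_k)\setminus\bigcup_{i<k}S_i(x_i)\big)$ is at least half of the supremum over all choices. Then $\sum b_k\le a$.

Let $x\in Y$ and $w(x)>1$, so that $x\neq0$. Suppose that $S_k(x)\cap S_i(x_i)=\varnothing$ whenever $i<k$. Then $\lambda(S_k(x))\le2b_k$ for all $k$, and
$$w(x)=\int_0^\infty\lambda\{K(x,\cdot)>t\}\dd t\le\frac1{4a}\Big(a+\sum_k2b_k\Big)\le\frac34,$$
which is false. So there is $y\in S_k(x)\cap S_i(x_i)$ for some $i<k$. From $\gamma(0,y)\le\mathbf c\gamma(0,x_i)+\mathbf cs_i\gamma(0,y)$ we get $\gamma(0,y)\le2\mathbf c\gamma(0,x_i)$. Hence
$$\gamma(x,x_i)<2\mathbf cs_i\gamma(0,y)\le4\mathbf c^2s_i\gamma(0,x_i),$$
that is, $x$ lies in the $\Gamma$-ball with centre $x_i$ and relative radius $16\mathbf c^2a/i$.
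\end{proof}

\begin{proof}[Proof (of Theorem \ref{cartan})]
We may assume $a>0$. The last assertion is Lemma \ref{greedy} with $Y=\RN$.

In general, apply Proposition \ref{step} repeatedly, starting from $w_0=w$ and stopping if we reach the zero potential. We obtain potentials $w_i$ with $w_i(0)\le4^{-i}a$, and $\Gamma$-balls which cover $\{w>1\}$ except for $Z=\bigcap_i\{w_i>1\}$. The potential $W=\sum_iw_i$ is finite at $0$ and infinite on $Z$, so $Z$ is polar. Since $\Lambda$ is increasing, the number $n(t)$ of balls with relative radius larger than $t$ satisfies
\begin{equation}\label{count}
n(t)\le C(a/t)\Lambda(a/t).
\end{equation}

Assume now \Gloc, and let $\mathbf c_m$ be the constant for $Y_m=\{|x|\le m+1\}$. Restrict the measure of $W$ to $Y_m$. By (P2) the discarded part has a finite potential on $\{|x|\le m\}$, so the remaining potential is infinite on $Z\cap\{|x|\le m\}$. After multiplying it by a small constant, Lemma \ref{greedy} covers this set by balls with relative radii at most $2^{-m}a/k$. Adding all these balls increases $n(t)$ by at most $a/t$. Thus \eqref{count} persists, and $Z$ is covered too.

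Finally, if $C'>\max\{C,1\}$ and $t=C'a\Lambda(k)/k$, then \eqref{count} gives $n(t)<k$. Listing the balls by decreasing relative radius, we get $\rho_k\le C'a\Lambda(k)/k$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{deny})]
The function $w=\min\{\sup u-u,1\}$ is superharmonic and bounded, with infimum $0$. By (P1) and \Lb\ it is a potential $\Gamma\mu$. Take $a=1/(8\mathbf c)$ if (G) holds, and $a=1$ otherwise. Since $w(0)<\infty$, there are radii $R_i$ such that the restriction $\mu_i$ of $\mu$ to $\{|y|>R_i\}$ satisfies $\Gamma\mu_i(0)\le4^{-i}a$. The potential $W=\sum_{i\ge1}2^i\,\Gamma\mu_i$ has $W(0)\le a$.

If $W(x)\le1$ and $|x|\ge R_i+1$, then (P2) and the symmetry of $\Gamma$ give
$$w(x)\le2^{-i}+\Gamma(\mu-\mu_i)(x)\le2^{-i}+C_i\,\Gamma(0,x).$$
So $w(x)\to0$ as $x\to\infty$ outside $\{W>1\}$. It remains to apply Theorem \ref{cartan} to $W$.
\end{proof}

\section{$\Gamma$-cones and the Liouville property}\label{s4}

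\begin{proof}[Proof (of Theorem \ref{cone})]
Assume (L), and let $F$ contain $\Gamma$-balls with centres $z_j\to\infty$ and relative radii larger than some $\delta\in(0,1)$. Write $K_j=K(\cdot,z_j)$. By (P2) and (L), $K_j\to1$ pointwise. If \eqref{large} fails for $u$, then $w=\sup u-u$ satisfies $w\ge b>0$ on $F\supseteq\{K_j\ge1/\delta\}$. Since $K_j$ vanishes at infinity, the minimum principle gives $w\ge b\min\{1,\delta K_j\}$ on $\RN$. Letting $j\to\infty$ we get $w\ge b\delta$, whereas $\inf w=0$.

Conversely, suppose that (L) fails. By (P4) there are a non-constant minimal harmonic function $h$ and points $z_j\to\infty$ such that $K_j\to h$ locally uniformly. Choose $x_0$ and $b$ with $h(x_0)<b<\sup h$, and put
$$O_j=\{K_j>2b\}\cap\{h<b\},\qquad v_j=R_1^{O_j}.$$
Each compact set meets only finitely many $O_j$. So a subsequence of $v_j$ converges to a harmonic function $v$ with $0\le v\le1$. From $v_j\le K_j/(2b)$ and minimality we get $v=ch$ for a constant $c\ge0$.

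If $h$ is unbounded, then $c=0$. If $s=\sup h<\infty$, then $v_j\le(s-h)/(s-b)$, and again $c=0$, as we see along a sequence on which $h\to s$. Passing to a further subsequence, we can therefore arrange that the superharmonic function $w=h/b+\sum_jv_j$ satisfies $w(x_0)<1$. On the other hand, $w\ge1$ on
$$F=\{h\ge b\}\cup\bigcup_j\{K_j\ge3b\}.$$
This set is closed, because the closed sets $\{K_j\ge3b\}\cap\{h\le b\}$ form a locally finite family. It is a $\Gamma$-cone, and \eqref{large} fails for $u=-w$.
\end{proof}

\section{The iterated logarithm is necessary}\label{s5}

We first build a finite electrical network in which covering is expensive. It is based on a familiar obstruction: more than $n/2$ points are needed to meet all the subsets of size $n/2$ of a set of $n$ points. We then insert copies of the network into $\R^3$. Imitating networks by media of high contrast is a known idea (see, e.g., \cite{CS}), but we need estimates which are uniform over all centres, so we give the details.

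\paragraph{A finite network.}
Fix an even $n\ge4$ and $0<\e\le1/16$, and let
$$[n]=\{1,\dots,n\},\qquad T=4^n,\qquad M=n^{T-1}\binom n{n/2}.$$
Note that $\log\log M=O(n)$. The vertices of the network are:
\begin{itemize}
\item three special vertices $s,t,o$;
\item the words $v\in[n]^i$, for $0\le i\le T$;
\item for $1\le i\le T$, the $M$ \emph{targets of stage $i$}, namely the triples $x=(v,S,\tau)$ with $v\in[n]^{i-1}$, $S\subset[n]$, $|S|=n/2$ and $\tau\in[n]^{T-i}$.
\end{itemize}
The \emph{label} of a word $v$, or of a target $(v,S,\tau)$, is $v$.

Consider the following directed walk. From $s$ it moves to the empty word with probability $\e$, and to $t$ otherwise. From a word $v$ of length less than $T$ it moves to a uniformly chosen target with label $v$. From $(v,S,\tau)$ it moves to the word $vz$, with $z$ uniform in $S$. From words of length $T$ it moves to $t$, and from $t$ to $o$, where it stops. The edges of the network are the possible moves.

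Let $p(q)$ and $\theta(e)$ be the probabilities that the walk from $s$ visits the vertex $q$ and uses the edge $e$. Then $p(v)=\e n^{-i}$ for words of length $i$, and $p(x)=\e/M$ for all targets. For $q\ne o$, let $H(x,q)$ be the probability that the walk from $x$ visits $q$, divided by $p(q)$. If $x=(v,S,\tau)$ has stage $i$, then
$$H(x,q)=\begin{cases}M/\e&\text{if }q=x,\\ 2n^{i-1}/\e&\text{if the label of $q$ begins with $vz$ for some $z\in S$},\\ 1&\text{if }q=t,\\ 0&\text{otherwise.}\end{cases}$$

\begin{lemma}\label{comb}
Let $(q_k,\rho'_k)$ be pairs with $q_k\neq o$ and $0<\rho'_k\le1$. Suppose that for each target $x$ there is $k$ with $\rho'_kH(x,q_k)>1$. Then $\#\{k:\rho'_k>r\}>n\e/(16r)$ for some $r\ge\e/M$.
\end{lemma}

\begin{proof}
Suppose not, and fix a stage $i$. At most $n^i/8$ pairs have $\rho'_k>\e/(2n^{i-1})$. Mark a word of length $i$ if it is an initial segment of the label of $q_k$ for one of these pairs. At least half of the words $v$ of length $i-1$ have at most $n/4$ marked extensions $vz$. For each such $v$, choose $S$ so that no $vz$ with $z\in S$ is marked.

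Each target $x=(v,S,\tau)$ obtained in this way requires a pair with $q_k=x$ and $\rho'_k>\e/M$. There are at least $n^{T-1}/2\ge2^{-n-1}M$ such targets in each stage, hence at least $2^{n-1}M$ in all. But at most $nM/16$ pairs have $\rho'_k>\e/M$.
\end{proof}

For a large parameter $\Theta$, put $g(s)=1$, $g(t)=\Theta^{-2T-2}$ and $g(o)=0$. Put $g=\Theta^{-2i}$ on the targets of stage $i$, and $g=\Theta^{-2i-1}$ on the words of length $i$. Give the edge $e$ from $q$ to $q'$ the conductance
$$c_e=\theta(e)/(g(q)-g(q')),$$
and let $G$ be the Green function of the network grounded at $o$. Since $\theta$ is a unit flow from $s$ to $o$, we have $G(s,\cdot)=g$.

As $\Theta\to\infty$, the transition probabilities of the reversible walk with these conductances tend to those of the directed walk. Moreover, $G(x,q)/G(s,q)$ is the ratio of the probabilities that the reversible walk hits $q$ from $x$ and from $s$. Hence, for every target $x$ and every $q\ne o$,
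\begin{equation}\label{GH}
G(x,q)/g(q)\to H(x,q),\qquad G(x,q)\le G(x,x)\to0.
\end{equation}

\paragraph{Thickening the network.}
Let $R>0$ and $D=\{|\xi|<8R\}\subset\R^3$. Let $V_0\ge1$ be a smooth function on $\R^3$ which is constant near infinity. We thicken the graph to a smooth connected open set $U\subset D\setminus\{|\xi|\le R\}$. It consists of connected Lipschitz \emph{bodies} $U_q$ with disjoint closures, one for each vertex, and of straight cylindrical \emph{necks} $U_e$ with disjoint closures, one for each edge. The two end faces of a neck are attached to the corresponding bodies. We arrange that:
\begin{itemize}
\item $U_s$, $U_t$, $U_o$ contain the shells $\{R<|\xi|<2R\}$, $\{3R<|\xi|<4R\}$, $\{5R<|\xi|<8R\}$, respectively;
\item $U_o$ and the neck from $t$ to $o$ lie in $\{|\xi|>4R\}$, while the remaining necks and bodies lie in $\{2R<|\xi|<3R\}$;
\item the open set $U'=\{2R<|\xi|<3R\}\setminus\overline U$ is connected.
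\end{itemize}
Choose $\delta<R/12$ and, for $q\neq t,o$, closed balls $\overline{B(\xi_q,3\delta)}\subset U_q$, with $|\xi_s|=3R/2$. Let $m_q$ be a smooth probability density, radial about $\xi_q$ and supported in $B_q=\overline{B(\xi_q,\delta)}$.

On each neck fix a smooth function $\chi_e$ of the axial coordinate, positive inside, vanishing to infinite order at the ends, and with integral $1$ along the axis. Extend it by zero to $U$. Let $\varphi_q\in C^\infty(\overline U)$ equal $1$ on $U_q$, decrease to $0$ with slope $\chi_e$ along each adjacent neck, and vanish elsewhere. Functions on $\overline U$ will always be extended to $D\setminus\overline U$ by solving the Dirichlet problem for $\dv(V_0\nabla\,\cdot)=0$. Put
$$u_q=\sum_{q'}G(q,q')\varphi_{q'}.$$
Neither $U$ nor the functions $\varphi_q$ depend on $\Theta$.

\begin{lemma}\label{two}
If $\Theta$ is large, then $|G(x,q)/g(q)-H(x,q)|\le1$ for all targets $x$ and all $q\ne o$. Moreover, to each $y$ with $2R\le|y|\le4R$ one can assign a set $\mathcal N(y)$ of at most two vertices, different from $o$, such that for every target $x$
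$$u_s(y)\ge g(t),\qquad u_x(y)\le\Big(2+\max_{q\in\mathcal N(y)}H(x,q)\Big)u_s(y).$$
Here the maximum over the empty set is $0$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{GH}. In the region considered, $\varphi_o=0$ and the other $\varphi_q$ are non-negative with sum $1$. So $u_s\ge g(t)$.

Let $P_q$ be the support of $\varphi_q|_{\overline U}$. No three of these compact sets have a common point. Hence there is $d>0$ such that $\mathcal N(y)=\{q\ne o:\dist(y,P_q)<2d\}$ always has at most two elements.

Let $q\notin\mathcal N(y)$. If $y\in\overline U$, then $\varphi_q(y)=0$. If $y\in U'$, then $\varphi_q(y)\le C\dist(y,\partial U')$: indeed $\varphi_q$ is bounded and Lipschitz on $\overline{U'}$, and it vanishes at a nearest boundary point if that point is within distance $d$. On the other hand, Hopf's lemma gives $\varphi_s\ge c\dist(\cdot,\partial U')$ in $U'$. In both cases $\varphi_q(y)\le C'\varphi_s(y)\le C'u_s(y)$, with $C'$ independent of $\Theta$. Therefore
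$$u_x(y)\le\Big(1+\max_{q\in\mathcal N(y)}H(x,q)+C'\sum_qG(x,q)\Big)u_s(y),$$
and the last sum tends to $0$ by \eqref{GH}.
\end{proof}

Fix such a $\Theta$, larger than an absolute constant which will appear in the proof of (c), and put $\eta=g(t)/2$.

\begin{lemma}\label{real}
For every large $\sigma$ there are $\kappa>0$ and a smooth $V_1\ge V_0$ with the following properties.
\begin{itemize}
\item[\emph{(1)}] $V_1=V_0$ for $|\xi|\le R$. Moreover, $V_1=\kappa\sigma$ on the balls $B(\xi_q,3\delta)$ and wherever $|\xi|/R\in[\frac54,\frac74]\cup[\frac{13}4,\frac{15}4]\cup[6,\infty)$.
\item[\emph{(2)}] If $V\ge V_1$ is smooth and $V=V_1$ for $|\xi|\le16R$, then $-\dv(V\nabla)$ has a minimal positive Green function $\Gamma$ on $\R^3$. It satisfies
\begin{gather}
\Gamma(\xi,y)\le C/(\kappa\sigma R)\qquad\text{for }|\xi|\le6R,\ |y|\ge8R,\label{far}\\
|\kappa\,\Gamma m_q-u_q|\le\eta\qquad\text{in $D$, for }q\ne t,o,\label{approx}
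\end{gather}
where $C$ is an absolute constant.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Sigma=\partial U\setminus\partial D$, and let $\alpha_e$ be the area of the cross-section of $U_e$.

\medskip
\textsc{Step I: the problem in $U$.} For $\sigma\ge1$ put $b=(1/\sigma+\sum_e\alpha_e\chi_e/c_e)^{-1}$. This function is smooth on $\overline U$, equals $\sigma$ on the bodies, and satisfies $b_0\le b\le\sigma$ with $b_0>0$ independent of $\sigma$. Let $u^0$ solve $-\dv(b\nabla u^0)=m_q$ in $U$, with zero Neumann data on $\Sigma$ and $u^0=0$ on $\partial D$. We claim that
\begin{equation}\label{stamp}
|u^0-u_q|\le C\sigma^{-1/2}\qquad\text{in }D,
\end{equation}
with $C$ independent of $\sigma$.

On the neck $e$ from $q'$ to $q''$, let $I_e$ be the constant vector field directed along the axis towards $q''$, with component $c_e(G(q,q'')-G(q,q'))/\alpha_e$. There we have $b\nabla u_q=(1-b/\sigma)I_e$. On the bodies, $\nabla u_q=0$.

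Let $\phi\in H^1(U)$ vanish on $\partial D$. The integral $\int_{U_e}I_e\cdot\nabla\phi$ equals $c_e(G(q,q'')-G(q,q'))$ times the difference between the means of $\phi$ on the two end faces. Replace each of these means by the mean of $\phi$ on the adjacent body, or by $0$ in the case of $U_o$. By the definition of $G$, the sum over $e$ then becomes the mean of $\phi$ on $U_q$. By the trace and Poincar\'e inequalities in $W^{1,1}$, each replacement costs at most $C\int|\nabla\phi|$ over a body, and so does replacing the last mean by $\int\phi\,m_q$. As $b=\sigma$ on the bodies, we obtain
$$\Big|\int_Ub\,\nabla(u^0-u_q)\cdot\nabla\phi\Big|\le C\int_U\frac b\sigma\,|\nabla\phi|.$$
For $\phi=(\pm(u^0-u_q)-k)_+$ with $k\ge0$, the Cauchy--Schwarz inequality gives
$$b_0\int_U|\nabla\phi|^2\le C^2\sigma^{-1}\,|\{\phi>0\}|.$$
Stampacchia's iteration \cite{St} now yields \eqref{stamp} in $U$. The maximum principle extends it to $D$.

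\medskip
\textsc{Step II: the problem in $D$.} Fix $\sigma$. Let $V^\kappa=\kappa b$ on $U$ and $V^\kappa=V_0$ on $D\setminus U$, and let $u^\kappa\in H^1_0(D)$ solve $-\dv(V^\kappa\nabla u^\kappa)=\kappa m_q$. Let $\zeta$ solve $\dv(b\nabla\zeta)=0$ in $U$, with outward conormal derivative $1$ on $\Sigma$ and $\zeta=0$ on $\partial D$. The extensions of $u^0$ and $\zeta$ are smooth up to $\Sigma$ from both sides. Hence
$$-\dv(V^\kappa\nabla u^0)=\kappa m_q+f_1\dd S,\qquad-\dv(V^\kappa\nabla\zeta)=(\kappa+f_2)\dd S,$$
where $\mathrm dS$ is the surface measure on $\Sigma$, and $f_1,f_2$ are bounded and independent of $\kappa$. By the weak maximum principle, $|u^\kappa-u^0|\le C\zeta/\kappa$ for large $\kappa$. Fix $\kappa$ so large that this is at most $\eta/4$ and that $\kappa b_0\ge\sup V_0$.

\medskip
\textsc{Step III: smoothing.} Let $\vartheta:U\to[0,1]$ be smooth, equal to $0$ near $\Sigma$, and equal to $1$ outside a thin neighbourhood of $\Sigma$. Put $V_1=V_0+\vartheta(\kappa b-V_0)$ on $U$, $V_1=V_0$ on $D\setminus U$, and $V_1=\kappa\sigma$ outside $D$. Let $\Gamma^D$ be the corresponding Green function of $D$.

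As the neighbourhood shrinks, $V_1\to V^\kappa$ a.e.\ in $D$, with fixed ellipticity bounds. So $\kappa\Gamma^Dm_q\to u^\kappa$ in $H^1_0(D)$, and the convergence is uniform by the De Giorgi--Nash estimates. Thus we can achieve (1) together with $|\kappa\Gamma^Dm_q-u^\kappa|\le\eta/4$.

\medskip
\textsc{Step IV: the whole space.} Let $\Gamma^B$ be the Green function of $-\dv(V\nabla)$ in a large ball $B$. Fix $|\xi|\le6R$ and put $\beta=\min_{\partial D}\Gamma^B(\xi,\cdot)$. The function $\min\{\Gamma^B(\xi,\cdot),\beta\}$ equals $\beta$ on $D$, and its energy $\int V|\nabla\cdot|^2$ is $\beta$. Since $V\ge\kappa\sigma$ outside $D$, comparison with the Newtonian capacity of $D$ gives $\beta\ge32\pi R\,\kappa\sigma\beta^2$.

As $V$ is constant on $\{6R<|y|<16R\}$, the classical Harnack inequality and the maximum principle give \eqref{far} for $\Gamma^B$. Letting $B$ increase to $\R^3$, we get the existence of $\Gamma$ and \eqref{far}. In particular,
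$$0\le\kappa\Gamma m_q-\kappa\Gamma^Dm_q\le C/(\sigma R)\qquad\text{in }D.$$
If $\sigma$ was taken so large that this bound and the one in \eqref{stamp} are at most $\eta/4$, then \eqref{approx} follows.
\end{proof}

\begin{lemma}\label{kernel}
In the situation of Lemma \ref{real}(2), let $\sigma$ be large, and put $\mathcal N(y)=\varnothing$ unless $2R\le|y|\le4R$. There is an absolute constant $C_1$ such that
$$K(\xi,y)\le C_1\Big(1+\max_{q\in\mathcal N(y)}H(x,q)\Big)+\frac\delta{|\xi-y|}$$
for every target $x$, every $\xi\in B_x$ and every $y\ne0$.
\end{lemma}

\begin{proof}
The constants in this proof are absolute. The spheres of radii $5R/3$ and $7R/2$ lie in shells where $V$ is constant. Applying the classical Harnack inequality on these spheres, and the maximum principle inside them, we get
\begin{equation}\label{harn}
\begin{aligned}
C^{-1}\,\Gamma m_s(y)\le\Gamma(0,y)&\le C\,\Gamma m_s(y)&&\text{for }|y|\ge2R,\\
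\Gamma m_x(y)&\le C\,\Gamma(0,y)&&\text{for }|y|\ge4R.
\end{aligned}
\end{equation}
For $2R\le|y|\le4R$, \eqref{approx} and $\eta\le u_s/2$ give $\Gamma m_x/\Gamma m_s\le1+2u_x/u_s$. On $\{|y|=2R\}$ we have $u_x=g(x)\le1=u_s$. So $\Gamma m_x\le C\Gamma(0,\cdot)$ on this sphere, and also inside it by the maximum principle. Together with Lemma \ref{two}, this shows that
$$\Gamma m_x(y)\le C\Big(1+\max_{q\in\mathcal N(y)}H(x,q)\Big)\Gamma(0,y)\qquad\text{for all }y\neq0.$$

In $B=B(\xi_x,3\delta)$ we have $V=\kappa\sigma$. There $\Gamma(\cdot,y)$ is the sum of $\Gamma^B(\cdot,y)$, which is zero if $y\notin B$, and of a non-negative classical harmonic function. By Harnack's inequality and the mean value property,
$$\Gamma(\xi,y)\le C\,\Gamma m_x(y)+\frac{\mathbf 1_B(y)}{4\pi\kappa\sigma|\xi-y|}\qquad\text{for }\xi\in B_x.$$
For $y\in B$, \eqref{approx} and \eqref{harn} give $\kappa\Gamma(0,y)\ge\eta/C$. So it suffices to take $\sigma\ge C/(\delta\eta)$.
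\end{proof}

\begin{proof}[Proof (of Theorem \ref{sharp})]
For $m\ge1$ let $R_m=16^m$ and $\e_m=2^{-m-3}$. Since $\log\log M=O(n)$ and $\psi(k)=o(\log\log k)$, we can choose $n_m$ so large that the corresponding $M_m$ satisfies
\begin{equation}\label{choice}
M_m\ge m/\e_m^2,\qquad\psi(M_m^3)\le\e_mn_m/m.
\end{equation}
Start from $V_0\equiv1$, and obtain $V_m$ from $V_{m-1}$ by the construction above, with parameters $R_m,\e_m,n_m$. The sequence $V_m$ is increasing, and $V_{m+1}=V_m$ for $|\xi|\le16R_m$. Its limit $V$ is therefore smooth, and Lemmas \ref{real} and \ref{kernel} apply to $V$ for every $m$.

The operator is elliptic, so (H1)--(H3) and \Gloc\ hold. Since $\kappa\sigma\ge1$, \eqref{far} shows that $\Gamma$ vanishes at infinity, and (FS) follows. Let $h$ be harmonic with $\inf h=0$. Its minima on the spheres $\{|\xi|=8R_m\}$ tend to $0$. So do its maxima, because Harnack's inequality holds on these spheres with an absolute constant. Thus $h=0$, and (L) holds.

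Let $F_m$ be the union of the balls $B_x$ over the targets of the $m$-th network. The set $F=\bigcup_mF_m$ is closed. Below we drop the index $m$ from the parameters.

\medskip
\textsc{Proof of} (a). Let
$$w_m=\kappa\sum_{v\in[n]^T}\frac{p(v)}{g(v)}\,\Gamma m_v.$$
In this sum $\sum p(v)=\e$, $\sum p(v)H(x,v)=1$ for each target $x$, and $\eta\le g(v)/2$. On $B_x$ we have $u_v=G(x,v)$. So \eqref{approx} and Lemma \ref{two} give $w_m\ge1-\frac32\e\ge\frac12$ on $F_m$.

On $\{|\xi|=2R\}$ we have $u_v=g(v)$, so $w_m\le2\e$ there. As $w_m$ is harmonic inside this sphere, $w_m(0)\le2\e$. The potential $w=\sum_mw_m$ thus satisfies $w\ge\frac12$ on $F$ and $w(0)\le\frac14$. Hence \eqref{large} fails for $u=-w$.

\medskip
\textsc{Proof of} (b). Suppose that $F\setminus Z$ is covered by $\Gamma$-balls with centres $y_k$ and relative radii $\rho_k=O(\psi(k)/k)$, where $Z$ is polar. Each $\Gamma$-ball is bounded. After discarding finitely many of them, we may assume that $4C_1\rho_k\le1$, that $\sum(2\rho_k)^3<1$, and that the balls cover $F_m\setminus Z$ for all large $m$.

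Fix such an $m$ and a target $x$. The Euclidean balls $B(y_k,2\rho_k\delta)$ have total volume less than $|B_x|$, and $|Z|=0$. So there is $\xi\in B_x\setminus Z$ outside all of them. For some $k$ we have $\rho_kK(\xi,y_k)>1$, and Lemma \ref{kernel} then gives
$$4C_1\rho_k\max_{q\in\mathcal N(y_k)}H(x,q)>1.$$
Thus the pairs $(q,4C_1\rho_k)$, with $q\in\mathcal N(y_k)$, satisfy the hypothesis of Lemma \ref{comb}.

Let $r\ge\e/M$. If $4C_1\rho_k>r$, then $k<C\psi(k)/r$, where $C$ is independent of $m$ and $r$. Since $\psi(k)=O(\sqrt k)$, this forces $k\le C'M^2/\e^2\le M^3$ for large $m$, by \eqref{choice}. The number of pairs with second component larger than $r$ is therefore at most
$$2C\psi(M^3)/r\le2C\e n/(mr).$$
For large $m$ this contradicts Lemma \ref{comb}.

\medskip
\textsc{Proof of} (c). Let $F_{m,i}$ be the part of $F_m$ coming from stage $i$, let $g_i=\Theta^{-2i}$, and let $\mu$ be the sum of the $M$ densities $m_x$ of this stage. Distinct targets $x,x'$ of the same stage have $H(x,x')=0$. So \eqref{approx} and Lemma \ref{two} give
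$$\kappa\,\Gamma\mu\le g_i\big(M/\e+\tfrac32M\big)\le2g_iM/\e$$
on $F_{m,i}$, and then everywhere by the maximum principle. Hence $F_{m,i}$ carries a measure of mass $\kappa\e/(2g_i)$ whose potential is at most $1$.

By \eqref{approx} and \eqref{harn}, $\Gamma(0,\cdot)$ is comparable to $g_i/\kappa$ on $F_{m,i}$, with absolute constants. For large $m$, the layers in \eqref{wiener} which meet $F_{m,i}$ therefore contribute at least $c\,\e$ to the series, with $c>0$ absolute. If $\Theta$ exceeds an absolute constant, different stages meet different layers. So the series is at least $c\,\e_m4^{n_m}$ for all large $m$, and this tends to infinity by \eqref{choice}.
\end{proof}

\appendix
\section{Appendix: the Potential Theory we use}

Under (H1)--(H3), the harmonic functions make $\RN$ a Brelot harmonic space in which constants are harmonic; see \cite{BBB} and the Appendix of \cite{BL}. By (FS) this space has positive potentials. We use the minimum principle and the following known facts.

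\begin{itemize}
\item[(P1)] \emph{Riesz decomposition} \cite{BB,AB}. Superharmonic functions are locally integrable, so polar sets have measure zero. Every non-negative superharmonic function on $\RN$ is the sum of its greatest harmonic minorant and of a potential $\Gamma\mu$, where $\mu$ vanishes on the open sets in which the function is harmonic. The greatest harmonic minorant of a potential is $0$. Hence a non-negative superharmonic function lying below a potential is a potential.

\item[(P2)] \emph{Harnack's inequality} \cite{BBB}. Non-negative harmonic functions on a connected open set satisfy Harnack's inequality on compact subsets, and locally bounded families of them are relatively compact. In particular, $K(x,y)\le C_R$ for $|x|\le R$ and $|y|\ge R+1$. If $z_j\to\infty$, a subsequence of $K(\cdot,z_j)$ converges locally uniformly to a positive harmonic function with value $1$ at $0$.

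\item[(P3)] \emph{The associated process} \cite[IV.7.6, VI.3.14]{BH}; see also \cite[Section 1]{Ha}. There is a Hunt process $X$ on $\RN$ whose excessive functions are the non-negative hyperharmonic functions. If $f\ge0$ is superharmonic and $f(X_0)<\infty$, then $f(X_t)$, set equal to $0$ after the lifetime, is a supermartingale. For an open set $O$, let $R_1^O$ be the infimum of the non-negative superharmonic functions which are at least $1$ on $O$. It is superharmonic, equal to $1$ on $O$ and harmonic off $\overline O$, and $R_1^O(x)$ is the probability that $X$, started at $x$, meets $O$.

\item[(P4)] \emph{Minimal functions.} A positive harmonic function is \emph{minimal} if its non-negative harmonic minorants are its multiples. If (L) fails, there is a non-constant minimal function which is a limit as in (P2). This is Martin's classical argument, which we recall. Let $\mathcal K$ be the compact convex set of the non-negative harmonic functions with $h(0)=1$. Applying (P1) to the reduced function of $h\in\mathcal K$ on $B(0,R)$, we see that in this ball $h$ is an average of kernels $K(\cdot,y)$ with $|y|=R$. So $\mathcal K$ is the closed convex hull of the compact set of the limits in (P2). By Milman's theorem its extreme points, which are the minimal functions in $\mathcal K$, are such limits. By the Krein--Milman theorem one of them is non-constant unless $\mathcal K=\{1\}$.
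\end{itemize}

\begin{thebibliography}{99}
\bibitem{AB} B. Abbondanza, S. Biagi, \emph{Riesz-type representation formulas for subharmonic functions in sub-Riemannian settings}, Commun. Pure Appl. Anal. 20 (2021).
\bibitem{BB} E. Battaglia, S. Biagi, \emph{Superharmonic functions associated with hypoelliptic non-H\"ormander operators}, Commun. Contemp. Math. 22 (2020).
\bibitem{BBB} E. Battaglia, S. Biagi, A. Bonfiglioli, \emph{The Strong Maximum Principle and the Harnack inequality for a class of hypoelliptic divergence-form operators}, arXiv:1407.1669.
\bibitem{BPP} I. Benjamini, R. Pemantle, Y. Peres, \emph{Martin capacity for Markov chains}, Ann. Probab. 23 (1995).
\bibitem{BL} S. Biagi, E. Lanconelli, \emph{Large sets at infinity and Maximum Principle on unbounded domains for a class of sub-elliptic operators}, arXiv:1908.10257.
\bibitem{BH} J. Bliedtner, W. Hansen, \emph{Potential Theory: An Analytic and Probabilistic Approach to Balayage}, Springer, 1986.
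\bibitem{BoL} A. Bonfiglioli, E. Lanconelli, \emph{Maximum Principle on unbounded domains for sub-Laplacians: a Potential Theory approach}, Proc. Amer. Math. Soc. 130 (2002).
\bibitem{CS} M. Camar-Eddine, P. Seppecher, \emph{Closure of the set of diffusion functionals with respect to the Mosco-convergence}, Math. Models Methods Appl. Sci. 12 (2002).
\bibitem{Ei} V. Ya. \`Eiderman, \emph{Estimates for potentials and $\delta$-subharmonic functions outside exceptional sets}, Izv. Ross. Akad. Nauk Ser. Mat. 61 (1997), no.~6, 181--218.
\bibitem{EJ} M. Ess\'en, H. L. Jackson, \emph{On the covering properties of certain exceptional sets in a half-space}, Hiroshima Math. J. 10 (1980), 233--262.
\bibitem{Ha} W. Hansen, \emph{Liouville property, Wiener's test and unavoidable sets for Hunt processes}, arXiv:1409.7532.
\bibitem{Hao} L. Hao, \emph{A Wiener criterion at infinity for $p$-massiveness on weighted graphs}, arXiv:2603.28358.
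\bibitem{HW} D. Haussler, E. Welzl, \emph{$\varepsilon$-nets and simplex range queries}, Discrete Comput. Geom. 2 (1987).
\bibitem{HK} W. K. Hayman, P. B. Kennedy, \emph{Subharmonic Functions, Vol.~I}, Academic Press, 1976.
\bibitem{NSW} A. Nagel, E. M. Stein, S. Wainger, \emph{Balls and metrics defined by vector fields I: basic properties}, Acta Math. 155 (1985).
\bibitem{SC} A. S\'anchez-Calle, \emph{Fundamental solutions and geometry of the sum of squares of vector fields}, Invent. Math. 78 (1984).
\bibitem{St} G. Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier 15 (1965).
\end{thebibliography}
\end{document}
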